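# Reverse derivatives as coalgebras and as adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cockett et al. proved that a Cartesian reverse differential category is a Cartesian differential category with a contextual linear dagger. We show that reverse differential categories are comonadic over forward ones, and that cofree ones exist. For those satisfying the stable rule of Biggin and Lemay, we compute the comonad: the linear lenses over any Cartesian differential category form the cofree stable reverse differential category. We also prove that, after a full embedding, the contextual dagger can be replaced by one symmetric bilinear form per object if and only if the stable rule holds. The rule is automatic when there is an object of scalars, but does not follow from the axioms in general.

## 1. Introduction

A Cartesian differential category (CDC) assigns to each map $f:A\to B$ a forward derivative $Df:A\times A\to B$ [2]. A Cartesian reverse differential category (CRDC) assigns a reverse derivative $Rf:A\times B\to A$, subject to axioms RD1–7 [1]. Both are structures on a Cartesian left additive category (CLA). We write $\partial_x t\cdot v$ and $\nabla_x t\cdot w$ for the partial forward and reverse derivatives of a term $t$. Definitions are recalled in §2.

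### Previous results

The main theorem of Cockett et al. [1, Theorem 42] says that a CRDC is precisely a CDC with a *contextual linear dagger*. This is a dagger on the maps $C\times A\to B$ linear in $A$, for every context $C$, which commutes with substitution in $C$ and exchanges projections with injections. The correspondence is $Rf=(Df)^\dagger$.

Later work refines this in three directions.

* Under closure hypotheses, the dagger can be repackaged. Lemay does this when there are internal linear homs [3, Proposition 4.5]. Cruttwell, Gallagher, Lemay and Pronk obtain CRDCs from self-dual compact closed differential categories [4, Theorem 55].
* Operators satisfying the first five axioms are sections of a category of additive lenses, that is, coalgebras for a copointed endofunctor [5], [6, Theorem 52]. This description omits RD6 and RD7.
* Biggin and Lemay [7] prove a reverse Faà di Bruno formula under an additional axiom, the **stable rule**. It says that the second reverse derivative is the transpose of the second forward derivative:
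$$\nabla_x Df(x,v)\cdot y=\nabla_x Rf(x,y)\cdot v.\tag{S}$$
They leave the construction of cofree CRDCs open.

More is known for forward derivatives. CDCs are comonadic over CLAs, with cofree objects given by the Faà di Bruno construction [8]. Every small CDC embeds fully in the coKleisli category of a monoidal differential category [9, Theorem 8.7].

### New results

Let $\mathbf{CLA}$, $\mathbf{CDC}$ and $\mathbf{CRDC}$ denote the categories of small such structures, with functors preserving the chosen structure strictly. Call a CRDC *stable* if it satisfies (S), and let $\mathbf{sCRDC}$ be the full subcategory of these.

The first theorem applies to all CRDCs.

**Theorem A.**

1. The forgetful functors $\mathbf{CRDC}\to\mathbf{CDC}$ and $\mathbf{CRDC}\to\mathbf{CLA}$ are comonadic. In particular, cofree CRDCs exist.
2. RD1 and RD2 follow from RD3–6. Hence the equivalence of [1] holds with these two axioms deleted.

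The comonads in Theorem A come from the adjoint functor theorem. In the stable case everything is explicit.

**Definition.** An *inner product* on a CDC $\mathbb X$ consists of a CDC $\mathbb Y$ containing $\mathbb X$ as a full sub-CDC, an object $K$ of $\mathbb Y$, and maps $\langle-,-\rangle:A\times A\to K$ for $A\in\mathbb X$, such that:

* **(I1)** each form is symmetric and linear in each variable;
* **(I2)** $\langle(a,b),(a',b')\rangle=\langle a,a'\rangle+\langle b,b'\rangle$;
* **(I3)** if $a,a':C\to A$ in $\mathbb X$ satisfy $\langle a(c),u\rangle=\langle a'(c),u\rangle$ as maps $C\times A\to K$, then $a=a'$.

Let $L\mathbb X$ be the category of *linear lenses* over $\mathbb X$. It has the objects of $\mathbb X$. A map $A\to B$ is a pair $[f\mid g]$ with $f:A\to B$ arbitrary and $g:A\times B\to A$ linear in $B$.

**Theorem B.** For every CDC $\mathbb X$, the category $L\mathbb X$ is a stable CRDC. The functor $L$ is right adjoint to $\mathbf{sCRDC}\to\mathbf{CDC}$, and $\mathbf{sCRDC}$ is isomorphic to the category of coalgebras of the resulting comonad.

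Moreover, for any operator $R:\mathbb X(A,B)\to\mathbb X(A\times B,A)$ on a CDC $(\mathbb X,D)$, the following are equivalent.

* **(a)** $R$ is a stable reverse differential combinator inducing $D$.
* **(b)** Each $Rf$ is linear in its second argument, and $R$ satisfies RD3, RD5 and
$$RRf(x,y,v)=\big(\partial_xRf(x,y)\cdot v,\ Df(x,v)\big).\tag{H}$$
* **(c)** The assignment $f\mapsto[f\mid Rf]$ is an $L$-coalgebra.
* **(d)** There is an inner product on $\mathbb X$ such that, for all $f$,
$$\langle Df(x,u),y\rangle=\langle u,Rf(x,y)\rangle.\tag{Adj}$$

For smooth functions, (H) expresses the symmetry of the Hessian. Condition (d) replaces the daggers in all contexts by one form per object, with no closure hypothesis on $\mathbb X$.

Say that a CDC *has scalars* if it has an object $I$ and a point $e:1\to I$ with the following property: for all $C,A$, evaluation at $e$ is a bijection from maps $C\times I\to A$ linear in $I$ to maps $C\to A$.

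The categories $\mathsf{Smooth}$ and $\mathsf{POLY}_k$ of [1] have scalars. So does the coKleisli category of any monoidal differential category with products. There, maps $C\times A\to B$ linear in $A$ correspond to maps $!C\otimes A\to B$ [4, §2], and $I$ is the monoidal unit.

**Theorem C.**

1. If a CDC has scalars, then every reverse differential combinator inducing its derivative is stable. These combinators correspond bijectively to the inner products with $\mathbb Y=\mathbb X$, $K=I$ and $\langle e,e\rangle=e$ for which every $Df$ has an adjoint as in (Adj).
2. There is a CRDC that is not stable. It embeds in no coKleisli category of a monoidal reverse differential category. Thus the reverse analogue of the embedding theorem of [9] is false.

**Sources of ideas.** The construction $L$ extends the cofree dagger category [11, §2.1], and is analogous to the right adjoint from operads to cyclic operads [12]. The link between cyclic symmetry and invariant forms, and the symplectic sign used in §7, are familiar from Getzler and Kapranov [13]. The object $K$ in §6 is modelled on the differential presheaves of [9].

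## 2. Preliminaries

A CLA is a category with chosen finite products and commutative-monoid hom-sets, in which precomposition preserves sums and zero and projections are additive. We compose applicatively and use variables to describe maps out of products. Put $\iota_0a=(a,0)$ and $\iota_1b=(0,b)$. "Additive" includes preservation of zero.

The forward axioms are as follows.

* **CD1–2.** $Df(x,v)$ is additive in $f$ and in $v$.
* **CD3.** $D1(x,v)=v$ and $D\pi_i(x,v)=\pi_iv$.
* **CD4.** $D(f,h)=(Df,Dh)$.
* **CD5.** $D(h\circ f)(x,v)=Dh(fx,Df(x,v))$.
* **CD6.** $DDf(x,v,0,w)=Df(x,w)$.
* **CD7.** $DDf(x,v,u,w)=DDf(x,u,v,w)$.

Partial derivatives are defined by
$$\partial_xf(c,x)\cdot v=Df((c,x),(0,v)),\qquad \nabla_xf(c,x)\cdot w=\pi_1Rf((c,x),w).$$
Here $v,w$ are fresh variables; any substitution for them is made after differentiating. A map $f(c,x)$ is *linear in $x$* if $\partial_xf(c,x)\cdot v=f(c,v)$.

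An operator $R$ *induces* the operator $Df(x,v)=\pi_1RRf(x,0,v)$. The reverse axioms are as follows.

* **RD1–2.** $Rf(x,y)$ is additive in $f$ and in $y$.
* **RD3.** $R1(x,y)=y$ and $R\pi_i(x,y)=\iota_iy$.
* **RD4.** $R(f,h)(x,(y,z))=Rf(x,y)+Rh(x,z)$, and $R(!)=0$.
* **RD5.** $R(h\circ f)(x,z)=Rf(x,Rh(fx,z))$.
* **RD6.** $Rf(x,y)$ is linear in $y$ for the induced $D$.
* **RD7.** The induced $D$ satisfies CD7.

We use two groups of standard facts.

**(F1)** [2] In a CDC, the total derivative is the sum of the partial derivatives. Partial derivatives satisfy the axioms with parameters, and commute with one another. Linear maps are additive, and are closed under composition, sums, tuples and substitution in parameters. Since partial derivatives commute, if $t$ is linear in $y$ and $x$ is another variable, then $\partial_xt\cdot v$ is linear in $y$.

**(F2)** [1] In a CRDC, if $\ell(c,a)$ is linear in $a$, its contextual dagger is $\ell^\dagger(c,b)=\nabla_a\ell(c,a)\cdot b$. This is independent of $a$ and linear in $b$. The dagger is additive. The maps $v\mapsto\partial_xt\cdot v$ and $w\mapsto\nabla_xt\cdot w$ are each other's daggers.

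We abbreviate
$$f''(x;u,v)=\partial_xDf(x,u)\cdot v,\quad \dot g(x,y;u)=\partial_xg(x,y)\cdot u,\quad \ddot g(x,y;u,v)=\partial_x\dot g(x,y;u)\cdot v.$$
Both $f''$ and $\ddot g$ are symmetric in $u,v$.

### Lenses

For a CLA $\mathbb X$, let $L_+\mathbb X$ have the same objects. Its maps $A\to B$ are pairs $[f\mid g]$, with *forward part* $f:A\to B$ and *backward part* $g:A\times B\to A$ additive in $B$. Composition is
$$[h\mid k]\circ[f\mid g]=[\,h(fx)\mid z\mapsto g(x,k(fx,z))\,].$$

This is a CLA [5]. Identities are $[x\mid y\mapsto y]$, projections are $[\pi_ix\mid y\mapsto\iota_iy]$, and sums are componentwise. The tuple of $[f_0\mid g_0]$ and $[f_1\mid g_1]$ has backward part $g_0(x,y_0)+g_1(x,y_1)$.

Thus $L_+$ is an endofunctor of $\mathbf{CLA}$, and $\varepsilon[f\mid g]=f$ is a natural transformation $L_+\to1$. Operators satisfying RD1–5 correspond exactly to sections $\rho f=[f\mid Rf]$ of $\varepsilon$ in $\mathbf{CLA}$. When $\mathbb X$ is a CDC, the linear lenses form a sub-CLA $L\mathbb X\subseteq L_+\mathbb X$, by (F1).

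A lens in several variables has one backward component per variable. The composition formula gives four rules:

* Permuting variables permutes these components.
* Setting a variable to zero deletes its component.
* Adding a dummy variable adds a zero component.
* Postcomposing with $\pi_i$ feeds $\iota_iy$ to the backward part.

## 3. Proof of Theorem A

### Redundancy

Assume RD3–5. Let $\Delta$ be the diagonal and $s=\pi_0+\pi_1$. Then $R\Delta(x,y)=s(y)$. Applying $R$ to $\Delta\circ f=(f,f)$ and to $!\circ f={!}$ gives
$$Rf(x,y_0+y_1)=Rf(x,y_0)+Rf(x,y_1),\qquad Rf(x,0)=0.$$
So **RD3–5 imply RD2**. They also give $R0=0$, because $0$ factors through $!$, and hence $R\iota_i(x,u)=\pi_iu$.

For any term $h(c,a)$, put $h^\flat(c,b)=(\nabla_ah\cdot b)|_{a=0}$. By RD3–5, this operation commutes with substitution in $c$. The induced derivative is $Df=(Rf)^\flat$.

Now assume RD6. For $g=Rf$, it reads
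$$\big(u\mapsto\nabla_yg(x,y)\cdot u\big)^\flat=g(x,-).\tag{1}$$
Setting $y=0$ shows that $g^{\flat\flat}=g$ for every reverse derivative $g$. Taking $f=\Delta$ in (1) gives $(Rs)^\flat(y,q)=s(q)$. Therefore
$$Rs(y,u)=(Rs)^{\flat\flat}(y,u)=Rs(0,u).$$
Applying $R$ to $s\circ\iota_i=1$ gives $\pi_iRs(0,u)=u$, so $Rs(y,u)=(u,u)$. Hence $R(f+h)=R(s\circ(f,h))=Rf+Rh$. This proves RD1.

### Comonadicity

The following closure property is essentially that of Wilson and Zanasi [10].

**Lemma 1.** Suppose $R$ satisfies RD1–5. The maps at which RD6 and RD7 hold form a sub-CLA containing all objects.

*Proof.* The induced $D$ satisfies CD1–5, since that part of the proof of [1, Theorem 16] uses only RD1–5. These five axioms imply that linearity in a variable is preserved by composition, sums, tuples and substitution in parameters. By RD1–5, it follows that RD6 holds for identities, projections and zero maps, and is preserved by composition, sums and tuples.

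RD7 also holds for identities, projections and zero maps, and is preserved by sums and tuples. It is preserved by composition because
$$DD(h\circ f)(x,v,u,w)=DDh\big(fx,\ Df(x,v),\ Df(x,u),\ DDf(x,v,u,w)\big).\qquad\square$$

The categories $\mathbf{CLA}$, $\mathbf{CDC}$ and $\mathbf{CRDC}$ are categories of models of essentially algebraic theories, so they are locally presentable [14]. Their limits are computed on the sets of objects and maps. The forgetful functors therefore preserve limits, and they clearly reflect isomorphisms. A colimit-preserving functor between locally presentable categories has a right adjoint. By Beck's comonadicity theorem, it suffices to prove that the forgetful functors preserve colimits.

Take a diagram $(\mathbb X_i)$ in $\mathbf{CRDC}$, with sections $\rho_i$. Let $j_i:\mathbb X_i\to\mathbb W$ be its colimit in $\mathbf{CLA}$. The functors $L_+j_i\circ\rho_i$ form a cocone, so they induce $\rho:\mathbb W\to L_+\mathbb W$. Since $\varepsilon\rho j_i=j_i$, we have $\varepsilon\rho=1$. Thus $\mathbb W$ has an operator $R$ satisfying RD1–5 and preserved by every $j_i$.

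Every $j_i$ lands in the sub-CLA of Lemma 1. By the universal property, the inclusion of this sub-CLA into $\mathbb W$ has a section, so it is all of $\mathbb W$. Hence $\mathbb W$ is a CRDC.

A cocone in $\mathbf{CRDC}$ with vertex $\mathbb V$ induces a unique CLA functor $P:\mathbb W\to\mathbb V$. The functors $L_+P\circ\rho$ and $\rho_{\mathbb V}\circ P$ agree after every $j_i$, so $P$ preserves $R$. Thus $\mathbf{CRDC}\to\mathbf{CLA}$ preserves colimits.

The functor $\mathbf{CDC}\to\mathbf{CLA}$ also preserves colimits. This follows from [8], or from the same argument with lenses replaced by pairs $(f,g:A\times A\to B)$, additive in the second argument and composed by the chain rule. Since this functor reflects isomorphisms and its domain is cocomplete, it reflects colimits. Therefore $\mathbf{CRDC}\to\mathbf{CDC}$ preserves colimits. $\square$

## 4. Three forms of the stable rule

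**Lemma 2.** In a CRDC, the rules (S) and (H) are each equivalent to the following: for every $\ell(c,a)$ linear in $a$,
$$\nabla_c\ell(c,a)\cdot b=\nabla_c\ell^\dagger(c,b)\cdot a.\tag{S$'$}$$

*Proof.* The second component of (H) always holds, by (F2). So (H) says
$$\nabla_xRf(x,y)\cdot v=\partial_xRf(x,y)\cdot v.\tag{2}$$

*(S) ⇔ (S′).* Taking $\ell=Df$ in (S′) gives (S). Conversely, apply (S) to $f=\ell$ with $x=(c,a_0)$, $v=(0,a)$ and $y=b$. Since $D\ell(x,(0,a))=\ell(c,a)$ and $\pi_1R\ell(x,b)=\ell^\dagger(c,b)$, the $c$-component is (S′).

*(S′) ⇒ (H).* Let $N(x,y,v)$ be the common value of the two sides of (S). By (F2), the dagger of $u\mapsto f''(x;v,u)$ is $y\mapsto N(x,y,v)$. Apply (S′) with context $(x,v)$ and take the $v$-component:
$$\nabla_vf''(x;v,u)\cdot y=\nabla_vN(x,y,v)\cdot u.$$
By symmetry of $f''$, the left side is $N(x,y,u)$. The right side is the dagger of $v\mapsto\nabla_xRf(x,y)\cdot v$ applied to $u$, namely $\partial_xRf(x,y)\cdot u$. This is (2).

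*(H) ⇒ (S′).* Let $P(c,a,b)$ and $Q(c,a,b)$ be the left and right sides of (S′). Apply (2) to $f=\ell$ with $x=(c,a_0)$, $v=(0,a)$ and $y=b$. The $c$-component is
$$Q(c,a,b)=\partial_{a_0}P(c,a_0,b)\cdot a.\tag{3}$$
Since $P$ is linear in $b$, so is $Q$, by (F1). The same argument for $\ell^\dagger$ shows that $P$ is linear in $a$. Now (3) gives $Q=P$. $\square$

## 5. The cofree stable reverse differential category

Let $\mathbb X$ be any CDC. For a linear lens $F=[f\mid g]:A\to B$, define a linear lens $A\times B\to A$ by
$$RF=\big[\,g(x,y)\ \big|\ u\mapsto\big(\dot g(x,y;u),\ Df(x,u)\big)\big].\tag{4}$$

**Proposition 3.** Formula (4) makes $L\mathbb X$ a stable CRDC, and $\varepsilon:L\mathbb X\to\mathbb X$ preserves the forward derivative.

*Proof.* **RD1.** Formula (4) is additive in $[f\mid g]$.

**RD3.** We have
$$R1=[y\mid u\mapsto(0,u)]=\pi_1,\qquad R\pi_i=[\iota_iy\mid u\mapsto(0,\pi_iu)]=\iota_i\circ\pi_1.$$

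**RD4.** For $F_i=[f_i\mid g_i]$, the reverse derivative of the tuple is
$$\Big[\sum_i g_i(x,y_i)\ \Big|\ u\mapsto\Big(\sum_i\dot g_i(x,y_i;u),\ Df_0(x,u),\ Df_1(x,u)\Big)\Big].$$
This is $RF_0(x,y_0)+RF_1(x,y_1)$. Also $R[\,!\mid0\,]=0$.

**RD5.** Let $G=[h\mid k]:B\to C$. Put $y=k(fx,z)$ and $v=Df(x,u)$. By the chain rule and linearity of $g$, the lens $R(G\circ F)$ has forward part $g(x,y)$ and backward part
$$u\mapsto\big(\dot g(x,y;u)+g(x,\dot k(fx,z;v)),\ Dh(fx,v)\big).\tag{5}$$

Compare this with $RF\circ(\pi_0,\ RG\circ(F\times1))$, whose forward part is also $g(x,y)$. Going backwards, $RF$ sends $u$ to $(\dot g(x,y;u),v)$. Then $\pi_0$ sends the first entry to $(\dot g(x,y;u),0)$, while $RG\circ(F\times1)$ sends $v$ to $(g(x,\dot k(fx,z;v)),Dh(fx,v))$. Their sum is (5).

**RD2** now follows from §3.

**The induced derivative.** Applying (4) twice gives, in the variables $(x,y,u)$,
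$$\begin{aligned}RRF=\big[\,&(\dot g(x,y;u),\ Df(x,u))\ \big|\\ &(p,q)\mapsto\big(\ddot g(x,y;u,p)+\dot g(x,q;u),\ f''(x;u,p),\ \dot g(x,y;p)+g(x,q)\big)\big].\end{aligned}\tag{6}$$
Set $y=0$ and postcompose with $\pi_1$. This deletes the middle backward component and sets $p=0$, giving
$$DF=\big[\,Df(x,u)\ \big|\ q\mapsto\big(\dot g(x,q;u),\ g(x,q)\big)\big].\tag{7}$$
In particular, $\varepsilon$ preserves $D$.

**RD6.** Applying (7) to $RF$ gives, in the variables $(x,y,p,q)$,
$$\begin{aligned}DRF=\big[\,&\dot g(x,y;p)+g(x,q)\ \big|\\ &u\mapsto\big(\ddot g(x,y;u,p)+\dot g(x,q;u),\ f''(x;u,p),\ \dot g(x,y;u),\ Df(x,u)\big)\big].\end{aligned}\tag{8}$$
Setting $p=0$ gives $[\,g(x,q)\mid u\mapsto(\dot g(x,q;u),0,Df(x,u))\,]$. This is $RF(x,q)$ with the dummy variable $y$, as required.

**RD7.** By (7), the lens $DDF$ in the variables $(x,v,u,w)$ has forward part $DDf$ and backward part
$$q\mapsto\big(\ddot g(x,q;v,u)+\dot g(x,q;w),\ \dot g(x,q;u),\ \dot g(x,q;v),\ g(x,q)\big).$$
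Exchanging $u$ with $v$, and exchanging the two middle components, leaves it unchanged.

**Stability.** Setting $q=0$ in (8) gives
$$\partial_xRF\cdot p=\big[\,\dot g(x,y;p)\ \big|\ u\mapsto\big(\ddot g(x,y;u,p),\ f''(x;u,p),\ \dot g(x,y;u)\big)\big].$$
By (6), $\pi_0\circ RRF$ is the same lens with the names $u,p$ exchanged, since $\ddot g$ and $f''$ are symmetric. Thus (2) holds, and Lemma 2 applies. $\square$

### The adjunction

For a CDC functor $P$, put $LP[f\mid g]=[Pf\mid Pg]$. This preserves (4), so $L$ is a functor $\mathbf{CDC}\to\mathbf{sCRDC}$.

Let $R$ be any operator with each $Rf$ linear in its second argument, and put $\rho f=[f\mid Rf]$. Comparing with (4) shows that
$$\text{(H) holds}\iff\rho(Rf)=R(\rho f)\text{ for all }f.\tag{9}$$
For a stable CRDC, $\rho$ is therefore a morphism of CRDCs, by Lemma 2. Both $\rho$ and $\varepsilon$ are natural. The triangle identities are
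$$\varepsilon\rho f=f,\qquad (L\varepsilon)(\rho F)=[\varepsilon F\mid\varepsilon RF]=F.$$
Hence $L$ is right adjoint to the forgetful functor. The comultiplication of the comonad is $F\mapsto[F\mid RF]$.

A coalgebra is a section of $\varepsilon$ in $\mathbf{CDC}$, so it has the form $\rho f=[f\mid Rf]$ for some operator $R$. Its coassociativity law reads
$$[\rho f\mid\rho(Rf)]=[\rho f\mid R(\rho f)],$$
which is the condition in (9).

### Equivalence of (a), (b) and (c)

*(a) ⇒ (b).* This is RD3, RD5, RD6 and Lemma 2.

*(b) ⇒ (c).* By RD3 and RD5, $\rho$ is an identity-on-objects functor preserving projections. It therefore preserves tuples and terminal maps, so RD4 holds and $R\Delta(x,y)=s(y)$.

The second component of (H) for $\Delta$ now gives $Rs(y,u)=(u,u)$. Thus $\rho s=\pi_0+\pi_1$, and $\rho$ preserves sums. It preserves zero maps because they factor through $!$, which gives $R0=0$.

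By (9), $\rho$ preserves $R$. Using (H) once more,
$$D(\rho f)=\rho\big(\pi_1RRf(x,0,v)\big)=\rho(Df).$$
So $\rho$ is a CDC functor, and it is coassociative by (9).

*(c) ⇒ (a).* The functor $\rho$ is faithful and preserves the CLA structure, $D$ and $R$. The equations RD1–7, (S) and $Df(x,v)=\pi_1RRf(x,0,v)$ hold in $L\mathbb X$, so they hold in $\mathbb X$.

Coalgebra morphisms are exactly the CDC functors preserving $R$. This gives the isomorphism of categories in Theorem B.

**Corollary 4.**

1. The cofree stable CRDC on a CLA $\mathbb X$ is $L(\operatorname{Fa\grave a}\mathbb X)$, where $\operatorname{Fa\grave a}\mathbb X$ is the cofree CDC of [8].
2. Every CDC is a quotient of a stable CRDC. Consequently, an identity in map variables, the CLA operations and $D$ holds in all CRDCs if and only if it holds in all CDCs.

*Proof.* Right adjoints compose, which gives (1). For (2), the CDC functor $\varepsilon$ is the identity on objects and is full, since $\varepsilon[f\mid0]=f$. Identities pass to such quotients. $\square$

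## 6. The representation theorem

We finish Theorem B by proving (d) ⇒ (b) and (a) ⇒ (d).

### From an inner product to a stable reverse derivative

By (I3), an equality of maps can be checked by pairing with a fresh variable. RD3 follows from (Adj) and the identity $\langle\pi_iu,y\rangle=\langle u,\iota_iy\rangle$. RD5 follows from
$$\langle D(h\circ f)(x,u),z\rangle=\langle Df(x,u),Rh(fx,z)\rangle=\langle u,Rf(x,Rh(fx,z))\rangle.$$

Differentiating (Adj) in $y$ gives
$$\langle u,\partial_yRf(x,y)\cdot q\rangle=\langle Df(x,u),q\rangle=\langle u,Rf(x,q)\rangle,$$
so $Rf$ is linear in $y$. Differentiating (Adj) in $x$ gives
$$\langle u,\partial_xRf(x,y)\cdot p\rangle=\langle f''(x;u,p),y\rangle,$$
which is symmetric in $u,p$. Now (Adj) for the map $Rf$ gives
$$\begin{aligned}\langle(p,q),RRf(x,y,u)\rangle&=\langle\partial_xRf(x,y)\cdot p+Rf(x,q),\ u\rangle\\&=\langle p,\partial_xRf(x,y)\cdot u\rangle+\langle q,Df(x,u)\rangle.\end{aligned}$$
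By (I2) and (I3), this proves (H).

### Constructing the inner product

Let $\mathbb X$ be a stable CRDC. It may have no object in which a form could take values, so we adjoin one. The idea is to record a scalar function by its gradient.

Put $M(A)=\mathbb X(A,A)$. For $f:A\to B$, $\psi\in M(B)$ and $\omega\in M(A)$, define
$$f^*\psi(x)=Rf(x,\psi(fx)),\qquad \delta\omega(x,v)=(D\omega(x,v),\ \omega(x)).$$
These are the usual pullback and tangent lift of one-forms. The maps $f^*:M(B)\to M(A)$ and $\delta:M(A)\to M(A\times A)$ are additive. Pullback is functorial by RD3 and RD5.

Write $Tf(x,v)=(fx,Df(x,v))$. We claim that
$$\delta(f^*\psi)=(Tf)^*\delta\psi.\tag{10}$$
The left and right sides are, respectively,
$$\big(\partial_xRf(x,y)\cdot v+Rf(x,z),\ Rf(x,y)\big),\qquad \big(\nabla_xDf(x,v)\cdot y+Rf(x,z),\ Rf(x,y)\big),$$
evaluated at $y=\psi(fx)$ and $z=D\psi(fx,Df(x,v))$. They agree by (S) and (2).

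**The category $\mathbb Y$.** Its objects are pairs $(A,n)$ with $A\in\mathbb X$ and $n\in\mathbb N$, thought of as $A\times K^n$. A map $(A,n)\to(B,m)$ is a triple
$$(f,\omega,N)\in\mathbb X(A,B)\times M(A)^m\times\mathbb N^{m\times n}.$$
Define
$$(h,\psi,N')\circ(f,\omega,N)=(h\circ f,\ f^*\psi+N'\omega,\ N'N),$$
$$D(f,\omega,N)=(Df,\ \delta\omega,\ (0\ \ N)).$$
Sums are componentwise. The product of $(A,n)$ and $(B,m)$ is $(A\times B,n+m)$. Identities and projections consist of those of $\mathbb X$, a zero middle component, and the usual matrices. Since pullback is additive and functorial, $\mathbb Y$ is a CLA.

CD1, CD3 and CD4 are immediate. For CD5, the first and third components are clear. The middle components of the two sides are $\delta(f^*\psi)+N'\delta\omega$ and $(Tf)^*\delta\psi+N'\delta\omega$, which agree by (10).

CD2, CD6 and CD7 involve only precomposition with maps built from projections, sums and zeros. Such maps have zero middle component, so each axiom splits into three separate equations. The first holds in $\mathbb X$, and the matrix equation is immediate. It remains to check the middle one.

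For CD2, the pullback of $\delta\omega$ along $(x,v,w)\mapsto(x,v+w)$ is
$$(D\omega(x,v+w),\omega x,\omega x)=(D\omega(x,v),\omega x,0)+(D\omega(x,w),0,\omega x).$$
Its pullback along $x\mapsto(x,0)$ is $0$.

For CD6 and CD7, compute
$$\delta\delta\omega(x,v,u,w)=\big(\omega''(x;v,u)+D\omega(x,w),\ D\omega(x,u),\ D\omega(x,v),\ \omega x\big).$$
Its pullback along $(x,v,w)\mapsto(x,v,0,w)$ is $(D\omega(x,w),0,\omega x)$. This is the pullback of $\delta\omega$ along $(x,v,w)\mapsto(x,w)$, proving CD6. The expression is unchanged on exchanging $u,v$ and the two middle components, proving CD7.

Thus $\mathbb Y$ is a CDC, and $A\mapsto(A,0)$ identifies $\mathbb X$ with a full sub-CDC.

**The forms.** Let $K=(1,1)$, where the first entry is the terminal object. Maps $C\to K$ with $C\in\mathbb X$ are the elements of $M(C)$. Define the form on $A$ to be the element $\beta(x,y)=(y,x)$ of $M(A\times A)$. For $a,b:C\to A$, RD4 gives
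$$\langle a,b\rangle=\big(c\mapsto Ra(c,b(c))+Rb(c,a(c))\big)\in M(C).\tag{11}$$

This is symmetric, and (I2) follows from RD4. We have $\delta\beta(x,y,u,v)=(v,u,y,x)$. Its pullback along $v=0$ is $(0,u,y)$, which is $\langle u,y\rangle$ in the variables $(x,y,u)$. So the form is linear in its first variable, and (I1) holds. By (11), the $u$-component of $\langle a(c),u\rangle\in M(C\times A)$ is $a(c)$. This proves (I3).

Finally, in the variables $(x,u,y)$, formula (11) gives
$$\begin{aligned}\langle Df(x,u),y\rangle&=\big(\nabla_xDf(x,u)\cdot y,\ Rf(x,y),\ Df(x,u)\big),\\ \langle u,Rf(x,y)\rangle&=\big(\nabla_xRf(x,y)\cdot u,\ Rf(x,y),\ Df(x,u)\big).\end{aligned}$$
These agree by (S). This proves (Adj) and completes Theorem B. $\square$

## 7. Proof of Theorem C

### Scalars force stability

Let $(I,e)$ be scalars in a CDC $\mathbb X$. We use the following principle:

**(U)** Two terms that are linear in $s\in I$ and agree at $s=e$ are equal.

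Let $(s,a)\mapsto sa$ be the unique map $I\times A\to A$ linear in $s$ with $ea=a$. By (F1) and (U), $\partial_a(sa)\cdot v=sv$, so this map is also linear in $a$. For $\ell$ linear in $a$, further applications of (U) give
$$se=s,\qquad st=ts,\qquad(st)a=s(ta),\qquad\ell(c,sa)=s\,\ell(c,a).$$
For a term $a$, let $\hat a$ be the linear map $s\mapsto sa$, in the context of $a$. Every linear map $I\to A$ in context has this form for a unique $a$.

Suppose $R$ is a reverse differential combinator inducing $D$. Define
$$\langle a,b\rangle=\hat a^\dagger(b)\in I.$$
This is linear in $b$, and $\langle e,e\rangle=e$. It satisfies (I2) because $\iota_i^\dagger=\pi_i$, and (I3) because the dagger is involutive. Since $\widehat{\ell a}=\ell\circ\hat a$, we have $\langle\ell a,b\rangle=\langle a,\ell^\dagger b\rangle$, which includes (Adj).

It remains to prove symmetry. Put $\sigma(t)=\langle t,e\rangle$, so that $\hat t^\dagger=\widehat{\sigma(t)}$. The dagger laws show that $\sigma:I\to I$ is additive, multiplicative and involutive. Taking the dagger of $\hat a^\dagger\circ\hat b=\widehat{\langle a,b\rangle}$ gives
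$$\langle b,a\rangle=\sigma\langle a,b\rangle.$$

We show that $\sigma=1$. Let $\lambda=D\sigma(0,e)$. Differentiating $\sigma(t+s)=\sigma(t)+\sigma(s)$ in $s$ at $0$ gives
$$D\sigma(t,v)=D\sigma(0,v)=\lambda v.$$
The chain rule for $\sigma\circ\sigma=1$ gives $\lambda^2=e$. Differentiating $\sigma(st)=\sigma(s)\sigma(t)$ in $s$, in direction $e$, gives $\lambda t=\lambda\sigma(t)$. Multiplying by $\lambda$ yields $\sigma(t)=t$.

So we have an inner product satisfying (Adj), and $R$ is stable by Theorem B. The form determines $R$, by (I3).

Conversely, take an $I$-valued inner product with $\langle e,e\rangle=e$ for which every $Df$ has an adjoint. By Theorem B, these adjoints form a reverse differential combinator. By (U), $\langle e,t\rangle=t$. Hence
$$\langle a,b\rangle=\langle\hat a(e),b\rangle=\langle e,\hat a^\dagger b\rangle=\hat a^\dagger b.$$
The two constructions are therefore inverse, which proves part 1.

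In particular, $\mathsf{Smooth}$ and $\mathsf{POLY}_k$ each have exactly one reverse differential combinator inducing the usual derivative. Every object is a chosen power of $I$, so (I2) forces all the forms.

### An unstable reverse derivative

Take the spaces $\mathbb R^{2n}$ and all smooth maps between them, with the usual $D$. On each space, let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Linear maps in context are smooth families of matrices $P(c)$. Define
$$P^\dagger=J^{-1}P^{\mathsf T}J.$$
This reverses composition, preserves identities and commutes with substitution. It is involutive because $J^{\mathsf T}=J^{-1}=-J$. It exchanges projections and injections because $J$ is block diagonal. By [1, Theorem 42], $Rf=(Df)^\dagger$ defines a CRDC.

The matrix of $v\mapsto\partial_xRf(x,y)\cdot v$ is $J^{-1}S$, where $S$ is the Hessian of $x\mapsto f(x)^{\mathsf T}Jy$. Since $S$ is symmetric,
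$$(J^{-1}S)^\dagger=J^{-1}SJ^2=-J^{-1}S.$$
By (F2), this means
$$\nabla_xRf(x,y)\cdot v=-\,\partial_xRf(x,y)\cdot v.$$
Thus (2) fails whenever $S\ne0$, for example for $f(x_1,x_2)=(x_1^2,0)$. By Lemma 2, this CRDC is not stable.

A faithful functor preserving products, sums and $R$ reflects (H). This also holds when products are preserved only up to the canonical isomorphisms $\varphi$, since RD3 and RD4 then give $R\varphi(x,-)=\varphi^{-1}$. The coKleisli category of a monoidal reverse differential category has scalars, so it is stable by part 1. Our example therefore embeds in no such category. $\square$
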